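# Full Coherence for Guarded Parameterized Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded parameterized monads represent guarded computations by a type former, as monads represent effectful ones. Goncharov proved a coherence theorem for diagrams whose codomain is in normal form, and asked whether this restriction can be lifted. We determine all commuting diagrams. The canonical morphisms between any two expressions correspond bijectively to certain maps of syntax trees, both over a symmetric tensor product and over coproducts. Uniqueness of canonical morphisms fails in general, and we determine exactly when it holds. Over coproducts, we reduce the five natural transformations and eighteen axioms of the definition to two operations and three laws. We also complete the representation theorem for guardedness, which covers only the monads satisfying a monicity condition: on a small co-Cartesian category, every guarded parameterized monad is a quotient of one that represents a guardedness predicate. We prove the corresponding result with strength as well.

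## 1. Introduction

A monad $T$ turns effectful programs from $X$ to $Y$ into ordinary morphisms $X\to TY$. In many models of iteration, one also needs to know that a program is *guarded* in some of its exits, for example that it performs an action or consumes time before taking them. Goncharov [Gon23, Gon26] showed that a type can carry this information too. Programs $X\to Y+Z$ guarded in $Z$ become morphisms $X\to Y\#Z$, where $\#$ is a *guarded parameterized monad*: a bifunctor with five natural transformations, subject to eighteen axioms. His representation theorem [Gon26, Theorem 7.5] identifies representable guardedness predicates with the guarded parameterized monads whose comparison map $Y\#Z\to(Y+Z)\#0$ is monic.

The axioms are supported by a coherence theorem [Gon26, Theorem 7.3]. It says that two canonical morphisms $E\to F_1\#F_2$ are equal if no letter is repeated and $\#$ occurs in neither $F_1$ nor $F_2$. The case of an arbitrary codomain is left open there. Equality cannot hold unconditionally, for the same reason that $\eta T\ne T\eta$ for a monad. The general problem is therefore the following:

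> *Which canonical morphisms exist between two given expressions, and when are two of them equal?*

We solve this problem and apply the solution to the representation theorem.

- **Coherence.** A canonical morphism has a *graph*, which records where it sends each occurrence of a letter or of $\#$. The graph is a complete invariant, and the possible graphs are characterized by three elementary conditions (Theorem 4.4). There is no restriction on the domain, on the codomain or on repeated letters, and coproduct injections and copairing may be used.
- **Uniqueness.** For expressions without repeated letters, a polynomial-time recurrence counts the canonical morphisms. A codomain guarantees uniqueness for every domain if and only if it contains $\#$ at most once (Corollary 5.2).
- **Three laws.** Over coproducts, a guarded parameterized monad is the same as a unit and a binary extension operator satisfying three equations (Theorem 6.3). The possibility of a simplification in this case was raised in [Gon26, Section 8].
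- **Representation without monicity.** Guarded parameterized monads over coproducts are the quotients of those representing guardedness predicates (Theorem 7.3). Hence the axioms capture all equations of representable guardedness, over any signature of constants. Theorem 7.7 is the counterpart for guarded Freyd categories.

**Related work.** Abstract guardedness comes from [GSRP17, LG19]. We use Goncharov's coherence theorem as an input: it handles one layer of the codomain in our induction. Graphs as invariants of canonical morphisms go back to Kelly and Mac Lane [KM71]. The closest results of this kind are due to Došen and Petrić [DP10], who track the occurrences of the monad to prove coherence for symmetric monoidal monads and for monads on co-Cartesian categories; see also [MP21] for lax functors. We follow [DP10] in the choice of graphs and in reducing codiagonals to letters, and our monotonicity condition parallels their conditions on scopes. Their results concern unary functors, so the guarded argument and its interaction with nesting do not arise there. Our three laws are modelled on Kleisli triples [Man76]. The quotient constructions combine the standard technique of gluing with the layered description of sums with free monads [HPP06].

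**Plan of the paper.** Section 2 fixes the axioms and the syntax. Section 3 introduces graphs, and Section 4 proves coherence. Section 5 determines when all diagrams of a given type commute. The presentation by three laws is in Section 6, and representability is treated in Section 7.

## 2. Preliminaries

Categories are locally small. We write $gf$ or $g\circ f$ for composition. In a category with selected finite coproducts, called *co-Cartesian*, we use $\mathsf{inl}$, $\mathsf{inr}$, $[f,g]$, $!\colon 0\to X$ and $\nabla=[\mathsf{id},\mathsf{id}]$ in the usual way.

**Definition 2.1** ([Gon26, Definition 7.1]). Let $(\mathbf V,\otimes,I)$ be symmetric monoidal, with braiding $\gamma$. A *guarded parameterized monad* is a bifunctor $\#\colon\mathbf V\times\mathbf V\to\mathbf V$ with natural transformations

$$
\begin{gathered}
\eta\colon A\to A\#I,\qquad
\xi\colon(A\#B)\#C\to A\#(BC),\qquad
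\zeta\colon A\#(B\#C)\to A\#(BC),\\
\upsilon\colon A\#(BC)\to(AB)\#C,\qquad
\chi\colon(A\#B)(C\#D)\to(AC)\#(BD)
\end{gathered}
$$

satisfying the equations below. In this definition, juxtaposition of objects denotes $\otimes$, and the symmetric monoidal isomorphisms required by the types are suppressed.

| | Equation | Type |
|---|---|---|
|1| $\xi(\eta\#\mathsf{id})=\mathsf{id}$ | $A\#B\to A\#B$ |
|2| $\xi\eta=\mathsf{id}$ | $A\#B\to A\#B$ |
|3| $\xi\xi=\xi(\xi\#\mathsf{id})$ | $((A\#B)\#C)\#D\to A\#(BCD)$ |
|4| $\upsilon=\mathsf{id}$ | $A\#(IB)\to(AI)\#B$ |
|5| $\upsilon\upsilon=\upsilon$ | $A\#(BCD)\to(ABC)\#D$ |
|6| $\chi(\eta\otimes\eta)=\eta$ | $AB\to(AB)\#I$ |
|7| $\chi\gamma=(\gamma\#\gamma)\chi$ | $(A\#B)(C\#D)\to(CA)\#(DB)$ |
|8| $\chi(\chi\otimes\mathsf{id})=\chi(\mathsf{id}\otimes\chi)$ | $(A\#B)(C\#D)(E\#F)\to(ACE)\#(BDF)$ |
|9| $\chi(\mathsf{id}\otimes\eta)=\mathsf{id}$ | $(A\#B)I\to A\#B$ |
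|10| $\zeta(\mathsf{id}\#\eta)=\mathsf{id}$ | $A\#B\to A\#B$ |
|11| $\zeta(\mathsf{id}\#\chi)\zeta=\zeta(\mathsf{id}\#\xi)(\mathsf{id}\#\zeta)$ | $A\#((B\#C)\#(D\#E))\to A\#(BCDE)$ |
|12| $\zeta(\mathsf{id}\#\chi)\xi=\xi\zeta(\zeta\#\mathsf{id})$ | $(A\#(B\#C))\#(D\#E)\to A\#(BCDE)$ |
|13| $\chi(\xi\otimes\xi)=\xi(\chi\#\mathsf{id})\chi$ | $((A\#B)\#C)((D\#E)\#F)\to(AD)\#(BCEF)$ |
|14| $\chi(\zeta\otimes\zeta)=\zeta(\mathsf{id}\#\chi)\chi$ | $(A\#(B\#C))(D\#(E\#F))\to(AD)\#(BCEF)$ |
|15| $\upsilon\xi\zeta(\mathsf{id}\#\chi)=\xi\zeta(\chi\#\mathsf{id})\upsilon$ | $(A\#B)\#((C\#D)(E\#F))\to(AC)\#(BDEF)$ |
|16| $\chi(\mathsf{id}\otimes\upsilon)=\upsilon\chi$ | $(A\#B)(C\#(DE))\to(ACD)\#(BE)$ |
|17| $\xi(\upsilon\#\mathsf{id})=\upsilon\xi$ | $(A\#(BC))\#D\to(AB)\#(CD)$ |
|18| $\zeta(\mathsf{id}\#\upsilon)=\zeta$ | $A\#(B\#(CD))\to A\#(BCD)$ |

A few misprints in the diagrams of [Gon26] have been corrected as the types dictate.

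*Expressions* are built from an infinite supply of letters by $I$, $\otimes$ and $\#$. An expression is

- *linear* if no letter occurs in it twice;
- *flat* if it does not contain $\#$;
- *normal* if it is $Z_1\#Z_2$ with $Z_1,Z_2$ flat;
- an *atom* if it is a letter or has the form $E_1\#E_2$.

We write $K[\vec Y]$ for the substitution of expressions for the letters of $K$. Every expression is $Z[\vec P]$ for a flat linear $Z$ and atoms $\vec P$, uniquely up to renaming the letters of $Z$.

A *basic term* is an identity, associator, unitor or braiding, an inverse of one of these, or one of $\eta,\xi,\zeta,\upsilon,\chi$, taken at distinct letters. Its codomain is flat or normal. *Monoidal terms* are built from substitution instances of basic terms by $\circ$, $\otimes$ and $\#$. The domain and codomain of a monoidal term have the same letters, counted with multiplicity. For *co-Cartesian terms*, we read $(\otimes,I)$ as $(+,0)$ and also allow all $\nabla_E$ and $!_E$, so that injections and copairing are definable.

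We write $f\equiv g$ if $f=g$ follows from the axioms of a guarded parameterized monad on a symmetric monoidal or a co-Cartesian category, according to the kind of term. Statements about "terms" apply to both kinds. The relation $\equiv$ is stable under substitution. Terms are natural: for $d\colon D\to K$ and $g_i\colon X_i\to Y_i$,

$$d[\vec Y]\circ D[\vec g]\equiv K[\vec g]\circ d[\vec X].\tag{2.1}$$

We use the following two results.

**Theorem 2.2.** *Let $f,g\colon E\to F$ be monoidal terms between linear expressions. Then $f\equiv g$ in each of these cases:*

1. *neither term involves $\#$* [Mac98, XI.1];
2. *$F$ is normal* [Gon26, Theorem 7.3].

## 3. Graphs of Terms

The *nodes* of an expression are its occurrences of letters, called *leaves*, and its occurrences of $\#$, called *boxes*. We write $x\le y$ if $x$ lies in the subexpression headed by $y$. A box $b$ *guards* $x$, written $x\lhd b$, if $x$ lies at any depth in the right argument of $b$. A node is *guarded* if some box guards it.

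**Definition 3.1** (Admissible Map). An *admissible map* $\varphi\colon E\to F$ is a function from the nodes of $E$ to the nodes of $F$ such that:

- **(A1)** boxes go to boxes, and leaves go to leaves with the same letter;
- **(A2)** $x\le y$ implies $\varphi x\le\varphi y$;
- **(A3)** if $\varphi x\lhd t$, then $x\lhd b$ for some $b$ with $\varphi b=t$.

Thus a map may merge or forget the guards of a node, but may not create them.

The *graph* $\overline f$ of a term is defined recursively. For an instance $k[\vec X]$ of a basic term, each node inside an $X_i$ goes to its copy in the codomain. The boxes of the domain of $k$, if there are any, go to the unique box of the codomain of $k$. The graph of $\nabla_E$ identifies the two copies of $E$, and that of $!_E$ is empty. Composition and tensor are interpreted by composition and disjoint union. Finally, $\overline{f\#g}$ preserves the head box and acts as $\overline f$ and $\overline g$ on its arguments.

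**Lemma 3.2.** *The graph of a term is admissible. It is bijective on leaves if the term is monoidal. If $f\equiv g$, then $\overline f=\overline g$.*

*Proof.* For $k[\vec X]$, the only condition needing attention is (A3) with $t$ the box of the codomain of $k$. It holds because, in each of the five types in Definition 2.1, a letter guarded in the codomain is guarded in the domain. The graphs of $\nabla$ and $!$ are clearly admissible.

Admissibility is preserved by composition and disjoint union. For $f\#g$, a node sent into the right argument of the head box comes from the right argument of the head box. This gives (A3) for that box, and the other instances are inherited from $f$ and $g$. Bijectivity on leaves is an immediate induction.

The laws of categories, functoriality, naturality, symmetric monoidal structure and coproducts hold for graphs by construction. Each of the eighteen axioms is an instance of an equation with linear normal codomain. By (A1), there is at most one admissible map from a given expression into such a codomain. Since the graph of $d[\vec X]$ is determined by that of $d$, the axioms hold for graphs. ∎

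In particular, *a term with flat codomain does not involve $\#$ anywhere*. This follows by induction on the term, using (A1) at compositions.

**Example 3.3.** The terms $\eta$ and $\eta\#\mathsf{id}$ of type $a\#I\to(a\#I)\#I$ send the box of the domain to different boxes. They are therefore not equal.

Uniqueness fails even if neither end contains $I$. Consider

$$((a\#b)\#c)\#d\longrightarrow((a\otimes c)\#b)\#d.$$

With symmetric monoidal isomorphisms suppressed, both

$$(\upsilon\xi)\#\mathsf{id}\qquad\text{and}\qquad\big((\chi(\mathsf{id}\otimes\eta))\#\mathsf{id}\big)\,\upsilon\,\xi$$

have this type. The first sends the middle box to the inner box of the codomain, and the second sends it to the outer one.

## 4. Coherence

We first dispose of codiagonals at compound expressions, and then of the existence of terms with normal codomain.

**Lemma 4.1.** *Over coproducts, $\chi=[\mathsf{inl}\#\mathsf{inl},\,\mathsf{inr}\#\mathsf{inr}]$. Every co-Cartesian term is equivalent to one in which $\nabla$ and $!$ occur only at letters.*

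*Proof.* By initiality, $!_{C\#D}=(!_C\#!_D)\eta_0$. Naturality of $\chi$ and axiom 9 therefore give

$$\chi\,\mathsf{inl}=\big((\mathsf{id}+!)\#(\mathsf{id}+!)\big)\,\chi\,(\mathsf{id}+\eta_0)\,\mathsf{inl}=\mathsf{inl}\#\mathsf{inl}.$$

The other component follows by axiom 7. Consequently $\nabla_{A\#B}=(\nabla_A\#\nabla_B)\chi$.

Up to symmetric monoidal isomorphisms, $\nabla_{A+B}$ is $\nabla_A+\nabla_B$, the map $!_{A+B}$ is $!_A+!_B$, and $\nabla_0$ and $!_0$ are identities. The second claim follows by induction on the subscripts. ∎

**Lemma 4.2.** *Let $D$ and $N$ be linear expressions with the same letters, with $N$ normal. If every letter guarded in $N$ is guarded in $D$, then there is a monoidal term $D\to N$.*

*Proof.* As in the proof of [Gon26, Theorem 7.3], there is a term $n_D\colon D\to U\#G$, where $U$ and $G$ are flat and contain the unguarded and the guarded letters of $D$, respectively. Namely, take $\eta$ for a letter or $I$, and put

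$$n_{D\otimes D'}=\chi(n_D\otimes n_{D'}),\qquad n_{D\#D'}=\xi\zeta(n_D\#n_{D'}).$$

Now rearrange $G$, use $\upsilon$ to move to the left those of its letters that are unguarded in $N$, and rearrange again. ∎

The main step is that any cut through the codomain of a term can be pulled back to its domain.

**Lemma 4.3** (Factorization). *Let $f\colon E\to K[Y_1,\dots,Y_m]$ be a term, where $K$ is linear with letters $y_1,\dots,y_m$ and the $Y_i$ are atoms. Then there are*

- *a decomposition $E=D[\vec P]$, with $D$ linear and $\vec P$ atoms,*
- *flat expressions $Z_1,\dots,Z_m$ and a monoidal term $d\colon D\to K[\vec Z]$,*
- *terms $g_i\colon Z_i[\vec P]\to Y_i$ of the same kind as $f$,*

*such that $f\equiv K[\vec g]\circ d[\vec P]$.*

*Proof.* By Lemma 4.1, assume that $\nabla$ and $!$ occur only at letters. We use induction on $f$, for all $K$ and $\vec Y$ simultaneously.

If $K$ is a letter, write $E=D[\vec P]$ with $D$ flat, and take $Z_1=D$, $d=\mathsf{id}$ and $g_1=f$. This covers $f=\nabla_a$ and $f={!_a}$. From now on, $K$ is not a letter.

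*Case $f=k[\vec X]$, with $k\colon S\to S'$ basic.* We have $S'[\vec X]=K[\vec Y]$. Every operation symbol of $S'$ belongs to $K$ in this expression. For the head symbol, this holds because $K$ is not a letter. Any other one is $\otimes$ or $I$, so it cannot head an atom $Y_i$, and it belongs to $K$ if its parent does. Hence $K=S'[\vec K']$ with $X_l=K'_l[\vec Y]$. Take $d=k[\vec K']$, $\vec P=\vec Y$, $Z_i=y_i$ and $g_i=\mathsf{id}$.

*Case $f=f_1\otimes f_2$ or $f=f_1\#f_2$.* Correspondingly, $K=K_1\otimes K_2$ or $K=K_1\#K_2$. Factorize $f_1$ and $f_2$ using disjoint sets of letters, and combine the factorizations by functoriality.

*Case $f=f_2\circ f_1$.* The induction hypothesis for $f_2$ gives

$$f_2\equiv K[\vec g]\circ d_2[\vec Q],\qquad d_2\colon D_2\to K[\vec Z].$$

The codomain of $f_1$ is $D_2[\vec Q]$, with $D_2$ linear and $\vec Q$ atoms. The induction hypothesis for $f_1$ gives

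$$f_1\equiv D_2[\vec h]\circ d_1[\vec P],\qquad d_1\colon D\to D_2[\vec W],$$

with flat $W_j$. Applying (2.1) to $d_2$, we obtain

$$f\equiv K\big[g_1\circ Z_1[\vec h],\dots,g_m\circ Z_m[\vec h]\big]\circ\big(d_2[\vec W]\circ d_1\big)[\vec P].$$

Each $Z_i[\vec W]$ is flat, so this has the required form. ∎

**Theorem 4.4** (Full Coherence). *For arbitrary expressions $E$ and $F$, taking graphs gives a bijection*

1. *from monoidal terms $E\to F$ modulo $\equiv$ to admissible maps $E\to F$ that are bijective on leaves;*
2. *from co-Cartesian terms $E\to F$ modulo $\equiv$ to all admissible maps $E\to F$.*

*In particular, $f\equiv g$ iff $\overline f=\overline g$, and this is decidable in polynomial time.*

*Proof.* The maps are well defined by Lemma 3.2. Let $\varphi\colon E\to F$ be admissible, and bijective on leaves in case (1). By induction on the size of $F$, we show that it is the graph of exactly one term up to $\equiv$.

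Suppose that $F$ is a letter $a$. Then $E$ is flat, all its leaves carry $a$, and no term $E\to a$ involves $\#$. In case (1), $E$ has one leaf, so a term exists and is unique by Theorem 2.2(1). In case (2), we are in the free co-Cartesian category on the letters, where the codiagonal is the only morphism $E\to a$.

Otherwise write $F=K[\vec Y]$, with $K$ linear and $\vec Y$ atoms, taking $K$ flat if $F$ is not an atom and normal if $F=F_1\#F_2$. Each $Y_i$ is smaller than $F$.

*Data determined by $\varphi$.* Let $U$ be the preimage of the box of $K$, or the empty set if $K$ is flat. It is an upward closed set of boxes by (A1) and (A2). Replace the subexpressions headed by the maximal nodes outside $U$ by distinct letters $p_j$. This gives $E=D[\vec P]$, where $D$ is linear, its boxes are those in $U$, and the $P_j$ are atoms. Up to renaming, it is the only such decomposition.

By (A2), each $P_j$ is mapped into a single $Y_i$. Let $Z_i$ be a tensor product of the corresponding letters $p_j$, or $I$ if there are none. Then $\varphi$ restricts to maps

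$$\varphi_i\colon Z_i[\vec P]\to Y_i.$$

These are admissible. Indeed, if $x$ lies in $P_j$ and $\varphi x\lhd t$ with $t$ in $Y_i$, the guard of $x$ supplied by (A3) is outside $U$, and hence lies in $P_j$. In case (1), each $\varphi_i$ is bijective on leaves. By induction, $\varphi_i$ is the graph of a term $g_i$, unique up to $\equiv$.

*Existence.* There is a monoidal term $d\colon D\to K[\vec Z]$. If $K$ is flat, this is because both expressions are flat and linear, with the same letters. If $K$ is normal, apply Lemma 4.2: when $p_j$ is guarded in $K[\vec Z]$, condition (A3) at the head of $P_j$ shows that it is guarded in $D$. The term

$$f=K[\vec g]\circ d[\vec P]$$

has graph $\varphi$.

*Uniqueness.* Let $f'$ also have graph $\varphi$. Lemma 4.3 gives

$$f'\equiv K[\vec g']\circ d'[\vec P'],\qquad d'\colon D'\to K[\vec Z'].$$

The graph of this composite sends the boxes of $D'$ to the box of $K$. It sends the nodes of $P'_j$ into that $Y_i$ for which $Z'_i$ contains the corresponding letter. Hence the boxes of $D'$ are exactly those in $U$, and we may assume $D'=D$ and $\vec P'=\vec P$. Since every atom has a node, $Z'_i$ has the same letters as $Z_i$.

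Choose symmetric monoidal isomorphisms $\sigma_i\colon Z_i\to Z'_i$. The expression $K[\vec Z']$ is linear, and it is flat or normal. Theorem 2.2 therefore gives $d'\equiv K[\vec\sigma]\circ d$. Thus

$$f'\equiv K\big[g'_1\circ\sigma_1[\vec P],\dots,g'_m\circ\sigma_m[\vec P]\big]\circ d[\vec P].$$

The graph of $g'_i\circ\sigma_i[\vec P]$ is $\varphi_i$, so this term is equivalent to $g_i$. Hence $f'\equiv f$.

Finally, the recursive definition computes the graph of a term in polynomial time. ∎

**Corollary 4.5.** *If $F$ is linear and has at most one box, any two terms $E\to F$ are equivalent. This includes co-Cartesian terms with non-linear $E$.*

*Proof.* Condition (A1) determines the graph. ∎

A single familiar model detects all inequalities. The model of timed computations in [Gon26, Example 7.7] is given on $(\mathbf{Set},+,0)$ by

$$X\#Y=[0,\infty)\times X+(0,\infty)\times Y+[0,\infty].$$

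An element is a duration together with a result in $X$, a result in $Y$, or no result. The unit assigns duration zero, $\xi$ and $\zeta$ add durations, and $\upsilon$ and $\chi$ only retag results.

**Corollary 4.6.** *Two parallel terms are equivalent iff they denote the same function in this model, with every letter interpreted as a singleton.*

*Proof.* Assign to each element of the interpretation of $E$ a node of $E$, its *position*. For a letter, take its leaf. For a sum, take the position in the relevant summand. For $E_1\#E_2$, take the position of the result, or the head box if there is no result.

Every node is a position, as one sees using duration $1$ throughout. By induction on $f$, its interpretation sends an element at position $x$ to an element at position $\overline f x$. The interpretation therefore determines the graph. ∎

## 5. When All Diagrams Commute

Let $n(E,F)$ be the number of admissible maps $E\to F$. By Theorem 4.4, it counts co-Cartesian terms up to $\equiv$. If $E$ and $F$ are linear with the same letters, it also counts monoidal terms, because (A1) then forces bijectivity on leaves.

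For a box $t$ of $F$, let $F_t=F_1\#F_2$ be the subexpression that it heads, and put $F_t^\flat=(F_1\otimes F_2)\#I$. These two expressions have the same ordered set of nodes. The only difference is that $t$ guards nothing in $F_t^\flat$.

**Proposition 5.1.** *The number $n(a,F)$ is the number of unguarded occurrences of the letter $a$ in $F$. Moreover,*

$$
\begin{gathered}
n(I,F)=1,\qquad n(E_1\otimes E_2,F)=n(E_1,F)\,n(E_2,F),\\
n(E_1\#E_2,F)=\sum_{t\text{ an unguarded box of }F}n(E_1,F_t)\,n(E_2,F_t^\flat).
\end{gathered}
$$

*These equations compute $n(E,F)$ in polynomial time.*

*Proof.* The first three claims are immediate from Definition 3.1.

The head $r$ of $E_1\#E_2$ is unguarded, so (A3) at $r$ says that its image $t$ is unguarded. By (A2), the whole image lies in $F_t$, and no box outside $F_t$ guards a node in it. For nodes of $E_1$, condition (A3) is then the condition for a map $E_1\to F_t$. Nodes of $E_2$ have the additional guard $r$. This makes (A3) automatic for $t$ and does not affect the other boxes, so we obtain the condition for a map $E_2\to F_t^\flat$. The two restrictions can be chosen independently.

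In the recursion, the first argument is a subexpression of $E$. Up to redundant units, the second is $F$, some $F_t$, or some $F_t^\flat$. Writing $|\cdot|$ for size, there are $O(|E|\,|F|)$ values to compute, each at most $|F|^{|E|}$. ∎

This settles the question following [Gon26, Theorem 7.3] for every pair of expressions. Call a pair $(E,F)$ of linear expressions with the same letters *coherent* if all monoidal terms $E\to F$ are equivalent.

**Corollary 5.2.** *Let $E$ and $F$ range over the linear expressions with a given set of letters.*

1. *$(E,F)$ is coherent iff $n(E,F)\le1$.*
2. *For fixed $F$, all pairs $(E,F)$ are coherent iff $F$ has at most one box.*
3. *For fixed $E$, all pairs $(E,F)$ are coherent iff $E$ is flat.*

*Proof.* Part (1) follows from Theorem 4.4. In the "if" directions of (2) and (3), the graph is determined by (A1).

Suppose that $F$ has at least two boxes. If some box $s$ lies below another, let $t$ be the least box strictly above $s$. Otherwise let $s,t$ be any two distinct boxes. Form $E$ by replacing $F_s$ with $F_s\otimes(I\#I)$. The new box has the same strict ancestors and the same guards as $s$. The identity on the old nodes therefore extends admissibly by sending the new box to either $s$ or $t$. This proves (2).

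If $E$ has a box, let $Z$ be a tensor product of its letters, and put $F=(Z\#I)\#I$. Sending all boxes of $E$ to the inner box is admissible, and so is sending them all to the outer box. This proves (3). ∎

## 6. Guarded Kleisli Triples

From now on, the tensor product is the coproduct. To avoid writing unitors, we select coproducts so that $X+0=X$ with $\mathsf{inl}=\mathsf{id}$. This is always possible, and the structures below transport along the canonical isomorphisms between selections.

**Definition 6.1** (Guarded Kleisli Triple). A *guarded Kleisli triple*, or just *triple*, on a co-Cartesian category consists of objects $X\#Y$, morphisms $\eta_{X,Y}\colon X\to X\#Y$, and an operation

$$\frac{g\colon X\to V\#W\qquad h\colon Y\to T(V+W)}{\{g,h\}\colon X\#Y\to V\#W},$$

where $TX=X\#0$. For $k\colon X\to TV$, put $k^\star=\{k,!\}$. Also put

$$\varepsilon_{X,Y}=\{\eta\,\mathsf{inl},\eta\,\mathsf{inr}\}\colon X\#Y\to T(X+Y).$$

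The laws are:

- **(K1)** $\{g,h\}\,\eta=g$;
- **(K2)** $\{\eta,\eta\,\mathsf{inr}\}=\mathsf{id}$;
- **(K3)** $\{g,h\}\,\{g',h'\}=\big\{\{g,h\}\,g',\ [\varepsilon g,h]^\star h'\big\}$.

The triple is *monic* if every $\varepsilon_{X,Y}$ is monic.

By (K2), $\varepsilon_{X,0}=\mathsf{id}$. With all second arguments of $\#$ equal to $0$, the laws say that $(T,\eta,(-)^\star)$ is a monad. From (K1) we get $\varepsilon\eta=\eta\,\mathsf{inl}$. Expanding by (K3) and (K1) gives

$$\varepsilon\{g,h\}=\{\varepsilon g,[\eta\,\mathsf{inl},\eta\,\mathsf{inr}]^\star h\}=\{\varepsilon g,h\}.$$

For morphisms with codomains of the form $TV$, law (K3) specializes to $k^\star\{g,h\}=\{k^\star g,k^\star h\}$, and hence $[g,h]^\star\varepsilon=\{g,h\}$. Altogether,

$$\varepsilon\eta=\eta\,\mathsf{inl},\qquad \varepsilon\{g,h\}=\{\varepsilon g,h\}=[\varepsilon g,h]^\star\varepsilon.\tag{6.1}$$

These equations also serve to recognize monic triples.

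**Lemma 6.2.** *Let $T$ be a monad, and let $e\colon X\#Y\to T(X+Y)$ be monomorphisms with $e_{X,0}=\mathsf{id}$. Suppose that operations $\eta$ and $\{-,-\}$ satisfy $e\eta=\eta\,\mathsf{inl}$ and $e\{g,h\}=[eg,h]^\star e$, where the right-hand sides use the structure of $T$. Then they form a monic triple with $\varepsilon=e$.*

*Proof.* The hypotheses give $\{k,!\}=k^\star$ and $\varepsilon=e$. After composition with $e$, both sides of (K1) become $eg$, and both sides of (K2) become $e$. Both sides of (K3) become $[eg,h]^\star[eg',h']^\star e$. Cancel $e$. ∎

**Theorem 6.3.** *Guarded parameterized monads on $(\mathbf V,+,0)$ are in bijection with guarded Kleisli triples on $\mathbf V$. The bijection preserves the objects $X\#Y$, and $\varepsilon_{X,Y}$ corresponds to $\upsilon_{X,Y,0}$.*

*Proof.* **From monads to triples.** Lemma 4.2 gives a monoidal term

$$\theta_0\colon(V_1\#W_1)\#((V_2+W_2)\#0)\to(V_1+V_2)\#(W_1+W_2).$$

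Set $V_i=V$ and $W_i=W$, and define

$$\theta_{V,W}=(\nabla\#\nabla)\theta_0,\qquad \eta_{X,Y}=(\mathsf{id}\#!)\eta,\qquad \{g,h\}=\theta(g\#h).$$

Put $R=V\#W$ and $R'=T(V+W)$. By naturality, the three laws reduce to

$$\theta\,\eta_{R,R'}=\mathsf{id},\qquad \theta\big(\eta\#(\eta\,\mathsf{inr})\big)=\mathsf{id},\qquad \theta\,\theta_{R,R'}=\theta\big(\theta\#[\varepsilon,\mathsf{id}]^\star\big).$$

For (K3), precompose the last equation with $((g\#h)g')\#(T(g+h)h')$. All three are equations between co-Cartesian terms in the letters $V,W$ with codomain $V\#W$. They hold by Corollary 4.5, as does $\varepsilon=\upsilon_{X,Y,0}$.

**From triples to monads.** Take $\eta_{X,0}$ as the unit, and define

$$
\begin{gathered}
p\#q=\{\eta p,\ \eta\,\mathsf{inr}\,q\},\qquad
\xi=\{\mathsf{id}\#\mathsf{inl},\ \eta\,\mathsf{inr}\,\mathsf{inr}\},\qquad
\chi=[\mathsf{inl}\#\mathsf{inl},\ \mathsf{inr}\#\mathsf{inr}],\\
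\zeta=\{\eta,\ \{\eta\,\mathsf{inr}\,\mathsf{inl},\ \eta\,\mathsf{inr}\,\mathsf{inr}\}\},\qquad
\upsilon=\{\eta\,\mathsf{inl},\ \eta(\mathsf{inr}+\mathsf{id})\}.
\end{gathered}
$$

Expanding by (K3) and cancelling units by (K1) gives

$$
\begin{aligned}
\{g,h\}(p\#q)&=\{gp,hq\},\\
\{g,[h_1,h_2]\}\,\xi&=\{\{g,h_1\},h_2\},\\
\{g,[h_1,h_2]\}\,\zeta&=\{g,\{h_1,h_2\}\},\\
\{[g_1,g_2],h\}\,\upsilon&=\{g_1,[\varepsilon g_2,h]\},\\
\{[g_1,g_2],[h_1,h_2]\}\,\chi&=[\{g_1,h_1\},\{g_2,h_2\}].
\end{aligned}\tag{6.2}
$$

By (K2), two morphisms into $X\#Y$ are equal if their composites with every $\{g,h\}$ are equal. Functoriality and naturality thus follow from (6.2) and (K1). For example, the two sides of the naturality square for $\xi$ both give $\{\{gp,h_1q\},h_2r\}$.

We verify the eighteen axioms together. Fix an interpretation of letters as objects. A *valuation* $v$ of a linear expression in $(V,W)$ assigns a morphism $a\to V\#W$ to each unguarded letter $a$, and a morphism $a\to T(V+W)$ to each guarded letter. Composing the morphisms of the first kind with $\varepsilon$ gives a valuation $v^\flat$ in $(V+W,0)$, where the two kinds coincide. Note that $v^{\flat\flat}=v^\flat$. Define $v_E\colon E\to V\#W$ by

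$$v_a=v(a),\qquad v_0={!},\qquad v_{E+E'}=[v_E,v_{E'}],\qquad v_{E\#E'}=\{v_E,v^\flat_{E'}\}.$$

Induction using (6.1) gives $\varepsilon v_E=v_E^\flat$.

Let $f\colon E\to F$ be a monoidal term between linear expressions, and let $v$ be a valuation of $F$. Every letter guarded in $F$ is guarded in $E$. Obtain a valuation $v'$ of $E$ by composing with $\varepsilon$ at the letters guarded only in $E$. Then

$$v_F\circ f=v'_E.\tag{6.3}$$

This follows by induction on $f$. For $\eta,\xi,\zeta,\upsilon,\chi$, it is (K1) or a line of (6.2), together with $\varepsilon v_E=v_E^\flat$ in the case of $\upsilon$. For $f_1\#f_2$, use the first line of (6.2) and $(v')^\flat=v^\flat$. Composition, sums and the symmetric monoidal isomorphisms are immediate.

If $F=Z_1\#Z_2$ is normal, take $V=Z_1$ and $W=Z_2$. Assign to each letter its coproduct injection followed by $\eta$ or $\eta\,\mathsf{inr}$, respectively. Then $v_F=\mathsf{id}$ by (K2). By (6.3), all monoidal terms $E\to F$ denote the same morphism. Each of the eighteen axioms is an equation of this form.

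**The constructions are inverse.** Starting with a guarded parameterized monad, we recover $p\#q$, since

$$\{\eta p,\eta\,\mathsf{inr}\,q\}=\theta\big(\eta\#(\eta\,\mathsf{inr})\big)(p\#q)=p\#q.$$

We recover the five transformations by Corollary 4.5.

Starting with a triple, we recover $\eta_{X,Y}$ by (K1). The morphism $\nabla\#\nabla$ is $v_F$, where $F$ is the codomain of $\theta_0$, $v(V_i)=\eta$ and $v(W_i)=\eta\,\mathsf{inr}$. Hence (6.3) gives

$$\theta=\big\{\{\eta,\eta\,\mathsf{inr}\},\ [\varepsilon\eta,\eta\,\mathsf{inr}]^\star\big\}=\{\mathsf{id},\mathsf{id}\}.$$

By (6.2), $\theta(g\#h)=\{g,h\}$. ∎

## 7. Representability and Monicity

A *guardedness predicate* on a co-Cartesian category $\mathbf C$ singles out morphisms $X\to Y+Z$, called guarded. All $\mathsf{inl}\,f$ must be guarded, copairings of guarded morphisms must be guarded, and $[g,h]f$ must be guarded whenever $f$ and $g$ are. Let $J\colon\mathbf V\to\mathbf C$ be identity-on-objects and strictly preserve coproducts. The predicate is *representable* if, for all $Y,Z$, the presheaf of guarded morphisms $J(-)\to Y+Z$ is representable.

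By [Gon26, Theorem 7.5], representable predicates are exactly those arising as follows. One takes a guarded parameterized monad with all $\upsilon_{Y,Z,0}$ monic, lets $\mathbf C$ be the Kleisli category of $-\#0$, and calls a morphism guarded if it factors through $\upsilon_{Y,Z,0}$. Theorem 6.3 turns this into the following statement.

**Corollary 7.1.** *Up to isomorphism, the categories with a representable guardedness predicate are the Kleisli categories of monic triples, with the guarded morphisms being those that factor through $\varepsilon$.* ∎

**Example 7.2** (Failure of Monicity). On sets, let

$$X\#Y=\{1,0\}\times X+\{\nu,0\}\times Y,\qquad\eta x=(1,x).$$

Let $\{g,h\}$ send $(1,x)$ to $g(x)$, and send $(\nu,y)$ to $(\nu,w)$ if $h(y)=(1,\mathsf{inr}\,w)$ with $w\in W$. In all other cases, it applies $g$ or $h$ and resets the tag to $0$.

The only non-immediate case of the laws is (K3) at $(\nu,y')$. On either side, the resulting tag is $\nu$ exactly when $h'(y')=(1,\mathsf{inr}\,y)$ and $h(y)=(1,\mathsf{inr}\,w)$ for some $y,w$, and it is $0$ otherwise. Thus we have a triple. It is not monic, because $\varepsilon$ identifies $(\nu,y)$ and $(0,y)$.

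Monicity is therefore a real restriction. We now show that it disappears on passing to quotients. A triple on $\mathbf V$ is a *quotient* of a triple on $\mathbf V'$ if there is a full functor $P\colon\mathbf V'\to\mathbf V$, surjective on objects, that strictly preserves coproducts, $\#$, $\eta$ and $\{-,-\}$.

**Theorem 7.3.** *Every guarded parameterized monad on a small co-Cartesian category is a quotient of a monic one.*

*Proof.* We work with the corresponding triple on $\mathbf V$.

**A monic triple of trees.** Take the objects of $\mathbf V$ as sorts, and introduce the following operation symbols, subject to no equations:

- for each $c\colon U\to U_1+\dots+U_n$, with $n\ge0$, a *pure* symbol $c(-,\dots,-)$ of sort $U$ with argument sorts $U_1,\dots,U_n$;
- for each $m\colon U\to A\#C$, an *effect* symbol $m\langle-,-\rangle$ of sort $U$ with argument sorts $A,C$.

The argument sorts are part of the symbol. We call terms over this signature *trees*.

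For sorted sets $B,B'$, let $\mathcal P(B)$ consist of the pure trees with variables in $B$. Let $\mathcal G(B,B')$ consist of the trees over $B+B'$ in which every occurrence of a variable from $B'$ is inside the second argument of some effect symbol. Let $B\#B'$ be the set of members of $\mathcal G(B,B')$ that are not headed by a pure symbol. Splitting off the maximal pure top layer gives a bijection

$$\mathcal P(B\#B')\cong\mathcal G(B,B').$$

Let $\mathbf K$ be the Kleisli category of $\mathcal P$, with disjoint unions as coproducts. A morphism into $B\#B'$ is thus a sorted map into $\mathcal G(B,B')$. Let $\eta$ include the variables, and let $\{g,h\}$ act by substitution, $t\mapsto t[g,h]$. Substitution preserves the condition on occurrences, because the trees supplied by $g$ satisfy it and those supplied by $h$ are inserted inside second arguments of effect symbols.

Composition with $\varepsilon$ is the inclusion $\mathcal G(B,B')\subseteq\mathcal G(B+B',\emptyset)$, and (K1)–(K3) are the laws of substitution. We have a monic triple on $\mathbf K$.

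**Gluing.** A sorted map $\pi\colon B\to\mathbf V(-,X)$ extends to pure trees by

$$\pi(c(t_1,\dots,t_n))=[\pi t_1,\dots,\pi t_n]\,c.\tag{7.1}$$

The objects of $\mathbf V'$ are the tuples $(B,X,\pi)$ admitting a *witness*, meaning a pure tree $w$ with $\pi w=\mathsf{id}_X$. A morphism $(B,X,\pi)\to(B',X',\pi')$ is a pair $(f_0,f)$ of morphisms of $\mathbf K$ and $\mathbf V$ such that $\pi'(f_0b)=f\,\pi(b)$ for all $b\in B$. This equation extends to pure trees. Applied to a witness, it shows that $f_0$ determines $f$. Hence the projection to $\mathbf K$ is faithful.

The projection $P$ to $\mathbf V$ is surjective on objects: take one variable of sort $X$ and map it to $\mathsf{id}_X$. It is also full. To lift $f$, let $f_0b$ be the unary pure symbol $f\,\pi(b)$ applied to a witness of the codomain.

Coproducts are componentwise. Their witnesses are $\mathsf{id}_{X+X'}(w,w')$ and the constant $\mathsf{id}_0()$.

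**Lifting the triple.** Given two objects as above, define $\pi^\#\colon\mathcal G(B,B')\to\mathbf V(-,X\#X')$ by (7.1) and

$$\pi^\#(b)=\eta\,\pi(b),\qquad \pi^\#(m\langle t_1,t_2\rangle)=\{\pi^\#t_1,\pi^Tt_2\}\,m.$$

Here $\pi^T$ is the instance of the same recursion for $\mathcal G(B+B',\emptyset)$, with values in $\mathbf V(-,T(X+X'))$. By (K2), the tree $\mathsf{id}_{X\#X'}\langle w,w'\rangle$ is a witness. So $(B\#B',X\#X',\pi^\#)$ is an object of $\mathbf V'$, and $(\eta,\eta)$ is a morphism. Induction using (6.1) gives $\pi^Tt=\varepsilon\,\pi^\#t$, so $(\varepsilon,\varepsilon)$ is a morphism too.

For morphisms $(g_0,g)$ and $(h_0,h)$ of the appropriate types, we claim that

$$\pi^\#(t[g_0,h_0])=\{g,h\}\,\pi^\#t.$$

We use induction on $t$, for all objects and morphisms simultaneously. Variables are handled by (K1), and pure symbols by (7.1). For $t=m\langle t_1,t_2\rangle$, apply the induction hypothesis to $t_1$, and to $t_2$ with the morphism $([\varepsilon g_0,h_0],[\varepsilon g,h])$. Together with (K3), this gives

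$$
\pi^\#(t[g_0,h_0])
=\big\{\{g,h\}\pi^\#t_1,\ [\varepsilon g,h]^\star\pi^Tt_2\big\}\,m
=\{g,h\}\,\{\pi^\#t_1,\pi^Tt_2\}\,m,
$$

as required.

Thus $\{-,-\}$ lifts to $\mathbf V'$, and the laws hold componentwise. The lifted triple is monic, because the projection to $\mathbf K$ is faithful. The functor $P$ preserves it by construction. ∎

We turn to strength. Let $\mathbf V$ be distributive. For each object $\Gamma$, let $\mathbf V_\Gamma$ be the co-Cartesian category with the same objects as $\mathbf V$ and with morphisms $\Gamma\times X\to Y$. A morphism $\Gamma'\to\Gamma$ induces a change-of-context functor $\mathbf V_\Gamma\to\mathbf V_{\Gamma'}$. We formulate strength by extension in context, as is done for monads in [MU22], rather than by the separate strengths of [Gon26, Definition 7.8].

**Definition 7.4.** A *strong triple* on $\mathbf V$ is a family of triples on the categories $\mathbf V_\Gamma$, with common objects $X\#Y$, such that change of context preserves $\eta$ and $\{-,-\}$. It is *monic* if every $\varepsilon$ is monic in $\mathbf V$. Quotients of strong triples must also preserve finite products and extension in every context.

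For a strong triple, $T$ is a strong monad, whose strength we denote by $\tau$. Every triple on sets is strong, by extending pointwise in $\Gamma$, so Example 7.2 applies here too.

A *guarded Freyd category* [Gon26, Section 5] is a distributive Freyd category $(\mathbf V,\mathbf C,J,\oslash)$ with a guardedness predicate such that $J\mathsf{dist}\circ(f\oslash g)$ is guarded whenever $g$ is. Here $\mathsf{dist}$ is the distributivity isomorphism. The following is the counterpart of [Gon26, Theorem 7.10] for triples.

**Proposition 7.5.** *Up to isomorphism, guarded Freyd categories with representable guardedness are exactly the Kleisli categories of monic strong triples.*

*Proof.* Suppose that guardedness is representable. By [Gon26, Proposition 4.5 and Theorem 6.6], $\mathbf C$ is the Kleisli category of a strong monad $T$, with $f\oslash g=\tau(f\times g)$, and the guarded morphisms are those factoring through monomorphisms $e\colon X\#Y\to T(X+Y)$. We may take $e_{X,0}=\mathsf{id}$.

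For $g,h$ in context $\Gamma$, the morphisms

$$\eta\,\mathsf{inl}\qquad\text{and}\qquad[eg,h]^\star\circ T\mathsf{dist}\circ\tau\circ(\mathsf{id}\times e)$$

of $\mathbf V$ are guarded. Define $\eta$ and $\{g,h\}$ as their factorizations through $e$. Lemma 6.2 applies in every $\mathbf V_\Gamma$, and stability under change of context follows by cancelling $e$.

Conversely, a monic strong triple gives a distributive Freyd category, with representable guardedness by Corollary 7.1. Apply (6.1) in $\mathbf V_\Gamma$ to

$$g=\eta\colon\Gamma\times X\to(\Gamma\times X)\#(\Gamma\times Y),\qquad h=\eta\,\mathsf{inr}.$$

It shows that $T\mathsf{dist}\circ\tau\circ(\mathsf{id}\times\varepsilon)$ factors through $\varepsilon$. Hence the action preserves guardedness. ∎

To construct trees in the presence of products, we need an elementary fact.

**Lemma 7.6.** *In a distributive category, a binary coproduct of monomorphisms is monic.*

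*Proof.* It suffices to treat $m+\mathsf{id}_C$ with $m\colon S\to S_1$ monic. Suppose that $f,g\colon U\to S+C$ have the same composite with it. We use the internal language of products and sums.

Let $p\colon S+C\to1+C$ be the evident map, so that $pf=pg$. Define $\Psi\colon(1+C)\times(S+C)\to S+C$ by

$$\Psi(\mathsf{inl}\,*,z)=z,\qquad\Psi(\mathsf{inr}\,c,z)=\mathsf{inr}\,c.$$

Then $\Psi(pz,z)=z$.

In a context containing $s\colon S$, let $r_s\colon S+C\to S$ be the identity on $S$ and constantly $s$ on $C$. Since $mr_s$ factors through $m+\mathsf{id}$, we have $r_sf=r_sg$. Also $z=\Psi(pz,\mathsf{inl}(r_sz))$. Hence $f(u)=g(u)$ in the context $(u\colon U,s\colon S)$.

Now $\Psi(pf(u),g(u))$ is a case distinction on $f(u)$, in which $g(u)$ is used only in the branch that binds an element of $S$. We may replace it there by $f(u)$. Therefore

$$g(u)=\Psi(pf(u),g(u))=\Psi(pf(u),f(u))=f(u).\qquad∎$$

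**Theorem 7.7.** *Every strong triple on a small distributive category is a quotient of a monic strong triple on a distributive category.*

*Proof.* Let $\mathbf E$ be the category of presheaves on $\mathbf V$ that send finite coproducts to products. It is complete, cocomplete and Cartesian closed, and the Yoneda embedding $\mathbf V\to\mathbf E$ preserves finite products and coproducts [MS14, Kav24]. We identify $\mathbf V$ with its image. Limits and filtered colimits in $\mathbf E$ are pointwise, and $Q^A=Q(-\times A)$ for $A$ in $\mathbf V$.

**A monic triple of trees.** Define

$$H(Q,Q')=\coprod_{A,C\in|\mathbf V|}(A\#C)\times Q^A\times Q'^{\,C}.$$

This functor is $\mathbf E$-enriched and preserves filtered colimits. It preserves monomorphisms by Lemma 7.6, since an arbitrary coproduct is a filtered colimit of finite ones. The initial algebras

$$T'S=\mu Q.\ S+H(Q,Q),\qquad S\#'S'=\mu Q.\ S+H(Q,T'(S+S'))$$

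are therefore colimits of their initial $\omega$-chains. By Cartesian closure, they support unique definition by recursion with parameters. We write $\mathsf{leaf}$ and $\mathsf{node}$ for their constructors. Substitution at leaves makes $T'$ a strong monad.

Define $e\colon S\#'S'\to T'(S+S')$ by

$$e(\mathsf{leaf}\,s)=\mathsf{leaf}(\mathsf{inl}\,s),\qquad e(\mathsf{node}(m,k,l))=\mathsf{node}(m,ek,l).$$

Its restriction to each stage of the initial chain is monic. This follows by induction from Lemma 7.6, the preservation of monomorphisms by $H$, and the fact that coproduct injections in a distributive category are monic [Coc93]. Hence $e$ is monic.

For $S'=0$, precomposing the constructors with $\mathsf{id}+H(\mathsf{id},e)$ makes $S\#'0$ an algebra for $Q\mapsto S+H(Q,Q)$. Then $e$ is a homomorphism into the initial such algebra, so it is also split epic. We use it to identify $S\#'0$ with $T'S$.

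Put $\eta=\mathsf{leaf}$ and, in any context, define

$$\{g,h\}(\mathsf{leaf}\,s)=g(s),\qquad \{g,h\}(\mathsf{node}(m,k,l))=\mathsf{node}\big(m,\{g,h\}k,[eg,h]^\star l\big).$$

The maps $e\{g,h\}$ and $[eg,h]^\star e$ satisfy the same recursion, so they agree. By Lemma 6.2, we have a monic strong triple on $\mathbf E$.

**Gluing.** Let the objects of $\mathbf V'$ be the split epimorphisms $\pi\colon S\to X$ of $\mathbf E$ with $X$ in $\mathbf V$. Its morphisms are the commutative squares $(f_0,f)$, which need not respect sections. This category is distributive, with componentwise products and coproducts.

The domain functor is faithful, because $\pi$ is epic. The codomain functor $P$ is surjective on objects. It is full, because $f$ lifts to $f_0=\sigma'f\pi$ for any section $\sigma'$ of the target object.

**Lifting the triple.** Since extension in $\mathbf V$ commutes with change of context, $(m,g,h)\mapsto\{g,h\}(m)$ defines a morphism

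$$H(V\#W,T(V+W))\to V\#W$$

in $\mathbf E$. The triple laws hold for these internal variables, because they hold in every $\mathbf V_\Gamma$.

Given objects $S\to X$ and $S'\to X'$ of $\mathbf V'$, define $\pi\colon S\#'S'\to X\#X'$ by

$$\pi(\mathsf{leaf}\,s)=\eta(\pi s),\qquad\pi(\mathsf{node}(m,k,l))=\{\pi k,\pi l\}(m).$$

This is done first for $T'$, and then for $\#'$, where $\pi l$ uses the first case. If $\sigma,\sigma'$ are sections of the given objects, then by (K2)

$$m\mapsto\mathsf{node}(m,\mathsf{leaf}\,\sigma,\mathsf{leaf}\,\mathsf{inr}\,\sigma')$$

is a section of $\pi$. We thus have an object of $\mathbf V'$, and $(\eta,\eta)$ is a morphism. By (6.1), $\pi e$ and $\varepsilon\pi$ satisfy the same recursion, so $(e,\varepsilon)$ is a morphism.

It remains to show that $\pi\{g_0,h_0\}=\{g,h\}\pi$ for morphisms $(g_0,g)$ and $(h_0,h)$ in any context of $\mathbf V'$. We treat the context as a parameter. First consider ordinary Kleisli extension. Both $\pi g_0^\star$ and $g^\star\pi$ solve

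$$\Phi(\mathsf{leaf}\,s)=g(\pi s),\qquad\Phi(\mathsf{node}(m,k,l))=\{\Phi k,\Phi l\}(m),$$

the latter by (K1) and (K3). They therefore agree. Apply this to $([eg_0,h_0],[\varepsilon g,h])$. Using (K1) and (K3) again, both $\pi\{g_0,h_0\}$ and $\{g,h\}\pi$ then solve

$$\Phi(\mathsf{leaf}\,s)=g(\pi s),\qquad\Phi(\mathsf{node}(m,k,l))=\{\Phi k,[\varepsilon g,h]^\star\pi l\}(m),$$

so they agree as well.

The strong triple thus lifts componentwise to $\mathbf V'$. It is monic because the domain functor is faithful, and $P$ preserves it. ∎

**Corollary 7.8** (Equational Completeness). *Fix any signature of constants $c\colon E\to F$. An equation between co-Cartesian terms over this signature holds in all guarded parameterized monads iff it holds in all those representing a guardedness predicate.*

*If products and extension in context are also allowed, an equation holds in all strong triples iff it holds in all guarded Freyd categories with representable guardedness.*

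*Proof.* The "only if" directions follow from Corollary 7.1 and Proposition 7.5. For the converses, an interpretation of an equation lies in a small full subcategory closed under the type formers. Apply Theorem 7.3 or 7.7 to that subcategory. Lift the interpretation of the letters along $P$ by surjectivity, and that of the constants by fullness. The equation holds in the monic model by assumption, and $P$ preserves it. ∎

## 8. Conclusions and Further Work

Theorem 4.4 describes the free guarded parameterized monad on a set of letters, both over a symmetric tensor product and over coproducts. It decides every diagram of canonical morphisms, and it shows exactly how far uniqueness extends beyond normal codomains. Over coproducts, the structure reduces to three laws. These laws are complete for representable guardedness, although representability itself imposes the non-equational condition of monicity.

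Two directions remain. For strong triples we have proved equational completeness, but we have not described the free model, which would require combining graphs with the equational theory of distributive categories. We have also left iteration aside. It is natural to ask whether Theorems 7.3 and 7.7 extend to triples with a guarded iteration operator, with non-well-founded trees in place of the well-founded ones used here.
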